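\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{The Phase Boundary of Cookie Random Walks\\ on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the walk on the rooted $b$-ary tree which, at its $j$-th visit to a vertex, moves away from the root with probability $p_j$ if $j\le M$, and with probability $q$ afterwards. Basdevant and Singh showed that recurrence is decided by the spectral radius $\lambda$ of an infinite matrix. They left open the evaluation of $\lambda$, and conjectured that the speed is not monotone in the $p_j$. We settle both questions. (i)~For all $M$ and all parameters for which the criterion is needed, $1/\lambda$ is the first positive zero of an infinite product times an $(M-1)\times(M-1)$ determinant of basic hypergeometric series. (ii)~For $M=2$ this gives recurrence criteria in terms of one ${}_3\phi_2$ series. (iii)~On every $b$-ary tree, and for all $q$ above an explicit threshold, strengthening the first cookie can slow the walk down. The formula for $\lambda$ is obtained by turning the edge-crossing process into a dilation equation of the kind that arises for the multiplicative Lindley recursion.

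\medskip
\noindent{\bf AMS Subject Classification (MSC2020).} Primary: 60K35; Secondary: 60J80, 33D15.
\end{abstract}

\section{Introduction}

The subject of this paper is the cookie (or multi-excited) random walk on the rooted $b$-ary tree, $b\ge2$. Its law is specified by an \emph{environment}
\[
\cC=(p_1,\dots,p_M;q)\in[0,1)^M\times(0,1).
\]
Put $p_j=q$ for $j>M$. At its $j$-th visit to a vertex, the walk moves to a uniformly chosen child with probability $p_j$, and to the parent otherwise. One pictures $M$ cookies of strengths $p_1,\dots,p_M$ at each vertex, one being eaten at each visit.

Excited walks were introduced by Benjamini and Wilson \cite{BW}, and the version with several cookies by Zerner \cite{Z}. On $\mathbb Z$ with $q=\frac12$, recurrence and the sign of the speed depend only on $\sum_j(2p_j-1)$, and the speed increases with each $p_j$; see \cite{Z,BS08} and the survey \cite{KZ}. On trees, Volkov \cite{V} treated the once-excited walk and the `digging' walk, whose cookies have strength zero. For non-regular trees we refer to \cite{CHK,MN}.

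The model above is that of Basdevant and Singh \cite{BS}, which is the closest earlier work. They proved that for $q<b/(b+1)$ the walk is recurrent if and only if $b\lambda\le1$, where $\lambda$ is the spectral radius of an infinite matrix. They also showed that the order of the cookies matters. Two questions remained.

The first is to find a formula for $\lambda$, and thus to locate the phase transition. In \cite{BS} this is done when $p_j=0$ for all $j\le\lfloor M/2\rfloor$, which includes $M=1$, and for a family in which two cookies are followed by cookies of strength zero. To our knowledge no formula was available even for two cookies of positive strength. The second is the conjecture, made in \cite{BS} on the basis of simulations, that the speed is not a monotone function of the environment.

We approach the first question with the method that Boxma, L\"opker, Mandjes and Palmowski \cite{BLMP} developed, following \cite{BMR}, for the recursion $W_{n+1}=[V_nW_n+Y_n]^+$. There, when the increments have rational transforms, the whole effect of the boundary is an unknown polynomial. What remains is an equation
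\begin{equation}\label{dil}
U(y)=\Gamma(y)\,U(ay)+L(y)
\end{equation}
with $\Gamma$ rational. It is solved by iteration, and the polynomial is then found from a finite linear system.

The cookie walk has no multiplier. However, its edge crossings form a branching process with geometric offspring, modified near zero, and the geometric generating function is conjugate to a dilation. This leads to \eqref{dil}. In \cite{BLMP} one hopes that the linear system is non-singular. Here its singularities are what we are looking for, because the first of them is $1/\lambda$. A related functional equation on $\mathbb Z$ was iterated in \cite{BS08} to obtain asymptotics.

Our contributions are as follows. Theorem~\ref{thm:main} gives $\lambda$ for every environment with $q<b/(b+1)$; for larger $q$ the walk is always transient. Corollary~\ref{cor:null} shows that, for cookies of positive strength, the walk is null recurrent on the phase boundary. Theorem~\ref{thm:two} gives the criterion for two cookies as explicit inequalities. Theorem~\ref{thm:speed} proves the conjecture on the speed. Its proof is probabilistic, and uses the formula for $\lambda$ only to identify the range of $q$.

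Section~\ref{sec:model} sets up the model and a dual Markov chain, whose transient law is computed in Section~\ref{sec:trans}. The phase boundary is the topic of Section~\ref{sec:phase}, and the speed that of Section~\ref{sec:speed}. We close with some comments in Section~\ref{sec:disc}.

\section{Model description and preliminaries}\label{sec:model}

Let $\TT$ be the $b$-ary tree with root $o$, let $\TT_x$ be the subtree rooted at $x$, and let $|x|$ be the depth of $x$. The root is its own parent, and a step from $o$ to $o$ is called a \emph{loop}. Throughout,
\[
a=\frac{q}{b(1-q)},\qquad\text{so that}\qquad \frac1q=1+\frac1{ab}.
\]
Thus $a<1$ if and only if $q<b/(b+1)$. We write $[t^k]h$ for the $k$-th Taylor coefficient of $h$ at $0$, and $(z;a)_n=\prod_{i=0}^{n-1}(1-za^i)$ for $0\le n\le\infty$.

Each vertex $x$ carries a \emph{stack} $\xi_x(1),\xi_x(2),\dots$ of instructions. All instructions are independent, with
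\[
\PP(\xi_x(j)=0)=1-p_j,\qquad \PP(\xi_x(j)=i)=p_j/b,\quad i=1,\dots,b.
\]
The walk $\{X_n\}$ starts at $o$. At its $j$-th visit to $x$ it moves to the parent if $\xi_x(j)=0$, and to the $i$-th child if $\xi_x(j)=i$.

Given $k\ge0$, assign \emph{types} to the vertices as follows. The root has type $\ell(o)=k$. The type of the $i$-th child of $x$ is the number of $i$'s before the $\ell(x)$-th zero in the stack of $x$; it is $0$ if $\ell(x)=0$. This multi-type branching process is taken from \cite{BS}. Let $J$ be the total number of loops, and $e_k=\PP(J\ge k)$.

\begin{lemma}\label{lem:types}
We have $J\ge k$ if and only if finitely many types are non-zero. In that case $\ell(x)$, for $x\ne o$, is the number of steps into $x$ from its parent before the $k$-th loop. Moreover, $e_k$ is non-increasing in $k$ and in each $p_j$.
\end{lemma}

\begin{proof}
If the $k$-th loop occurs, the numbers of such steps satisfy the recursion that defines the types, and finitely many are non-zero. Conversely, by induction on $|x|$, up to the $k$-th loop the walk uses no instruction at $x$ beyond the $\ell(x)$-th zero. So the $k$-th loop occurs if finitely many types are non-zero. Finally, raising $p_j$ can be realized by changing some zeros into other symbols, and this lowers no type.
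\end{proof}

Along a fixed ray the types form a Markov chain. Its transition probability $P(k,j)$ is the probability that a stack has exactly $j$ ones before its $k$-th zero. Define
\[
\lambda=\sup_{k\ge1,\ n\ge1}P^n(k,k)^{1/n}.
\]
By supermultiplicativity, this is the largest of the spectral radii of the irreducible classes of $P$ other than $\{0\}$. It is positive, since $P(k,k)>0$ for large $k$. The walk is called recurrent if it a.s.\ visits every vertex infinitely often, and transient if $|X_n|\to\infty$ a.s.

\begin{theorem}[Basdevant and Singh \cite{BS}]\label{thm:BS}
If $a<1$ and $b\lambda\le1$, the walk is recurrent; if moreover $b\lambda<1$, the return times to the root have finite means. If $a\ge1$ or $b\lambda>1$, the walk is transient. If it is transient and all $p_j>0$, then $|X_n|/n\to v(\cC)$ a.s., for a constant $v(\cC)>0$.
\end{theorem}

It is convenient to pass to a dual chain in the sense of Siegmund \cite{Sieg}. For a single stack, let $\phi(k)$ be the number of ones before the $k$-th zero, and $\psi(j)$ the number of zeros before the $(j+1)$-st one. Put $Q(j,i)=\PP(\psi(j)=i)$ for $i,j\ge0$.

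\begin{lemma}\label{lem:dual}
For $j,k\ge0$ and $n\ge1$,
\begin{equation}\label{dual}
\sum_{i\ge j+1}P^n(k+1,i)=\sum_{i\le k}Q^n(j,i).
\end{equation}
\end{lemma}

\begin{proof}
For all $j,k\ge0$ we have $\phi(k)\ge j+1$ if and only if $\psi(j)\le k-1$. For $n$ independent stacks it follows that $\phi_n\circ\dots\circ\phi_1(k+1)\ge j+1$ if and only if $\psi_1\circ\dots\circ\psi_n(j)\le k$.
\end{proof}

The analysis rests on the next lemma, which says that the boundary contributes only polynomials to the transform of $Q$. In \cite{BLMP} the corresponding polynomial is produced by Liouville's theorem; here it can be written down. Define
\[
g(t)=\frac{a}{1+a-t},\qquad \kappa_i(t)=t+(1-t)\frac{p_i}{q},\qquad K(t)=\prod_{i=1}^M\kappa_i(t),
\]
and the polynomials
\begin{align}
w_{k,m}(t)&=\frac{p_m}{b}\,[z^k]\prod_{i=1}^{m-1}\Big((1-p_i)t+\frac{(b-1+z)p_i}{b}\Big),\nonumber\\
R_k(t)&=\sum_{m=k+1}^{M-1}w_{k,m}(t)\Big(1-\prod_{i=m+1}^M\kappa_i(t)\Big).\label{Rk}
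\end{align}
Note that $R_k=0$ for $k\ge M-1$.

\begin{lemma}\label{lem:basic}
For $k\ge0$ and $|t|\le1$,
\begin{equation}\label{basic}
\sum_{i\ge0}Q(k,i)\,t^i=K(t)\,g(t)^{k+1}+R_k(t).
\end{equation}
\end{lemma}

\begin{proof}
Give an instruction the weight $t$ if it is $0$, the weight $1/g(t)$ if it is $1$, and the weight $1$ otherwise. The $i$-th instruction has mean weight
\[
(1-p_i)t+\frac{p_i(1+a-t)}{ab}+\frac{(b-1)p_i}{b}=t+p_i(1-t)\Big(1+\frac1{ab}\Big)=\kappa_i(t).
\]
Let $N_m$ be the product of the first $m$ weights, so that $\EE N_M=K(t)$. Let $\sigma$ be the position of the $(k+1)$-st one.

If $\sigma\le M$, then $t^{\psi(k)}=g(t)^{k+1}N_\sigma$. After position $M$, the numbers of zeros before successive ones are independent, with generating function $g$. So if $\sigma>M$, the conditional mean of $t^{\psi(k)}$ given the first $M$ instructions is $g(t)^{k+1}N_M$. Hence
\[
\EE t^{\psi(k)}=g(t)^{k+1}\,\EE N_{\sigma\wedge M}
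=g(t)^{k+1}K(t)+\sum_{m=k+1}^{M-1}g(t)^{k+1}\,\EE[N_m-N_M;\,\sigma=m].
\]
Now use that $g(t)^{k+1}\EE[N_m;\sigma=m]=\EE[t^{\psi(k)};\sigma=m]=w_{k,m}(t)$, and that the instructions after position $m$ are independent of the first $m$.
\end{proof}

\section{Transient analysis of the dual chain}\label{sec:trans}

In this section and the next we assume that $a<1$. The fixed points of $g$ are $a$ and $1$. In the coordinate
\begin{equation}\label{coord}
y=\frac{a-t}{a(1-t)},\qquad t=\tau(y):=\frac{a(1-y)}{1-ay},
\end{equation}
the map $g$ is a dilation: $g(\tau(y))=\tau(ay)$. The point $t=0$ corresponds to $y=1$. Put
\begin{equation}\label{Lambda}
\Lambda=a\prod_{i=1}^M\Big(a+(1-a)\frac{p_i}{q}\Big)=aK(a),\qquad
\beta_i=\frac{aq}{aq+(1-a)p_i}\in(0,1].
\end{equation}
Then $\kappa_i(\tau(y))=\kappa_i(a)(1-\beta_iy)/(1-ay)$, and therefore
\begin{equation}\label{weight}
K(t)g(t)=\Lambda\,\frac{1-ay}{1-a^2y}\prod_{i=1}^M\frac{1-\beta_iy}{1-ay}=\Lambda\,\frac{\Pi(y)}{\Pi(ay)},
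\end{equation}
where
\[
\Pi(y)=(1-ay)\prod_{i=1}^M\frac{(\beta_iy;a)_\infty}{(ay;a)_\infty}.
\]

For a polynomial $h$ and $|r|<1/\Lambda$, define the basic hypergeometric series
\begin{equation}\label{V}
V[h](r,t)=\sum_{n\ge0}(r\Lambda)^n\,\frac{1-ay}{1-a^{n+1}y}\,\prod_{i=1}^M\frac{(\beta_iy;a)_n}{(ay;a)_n}\;h(\tau(a^ny)).
\end{equation}
Its continuation in $r$ is explicit. The function $h(\tau(y))/\Pi(y)$ is analytic for $|y|<1$; let $\sum_mh_my^m$ be its Taylor series. By \eqref{weight}, the $n$-th term of \eqref{V} equals $(r\Lambda)^n\Pi(y)\sum_mh_m(a^ny)^m$ for $n\ge1$ and $|y|<1/a$. Summing over $n$ gives
\begin{equation}\label{cont}
V[h](r,t)=h(t)+r\Lambda\,\Pi(y)\sum_{m\ge0}\frac{h_m\,(ay)^m}{1-r\Lambda a^m},\qquad |y|<1/a.
\end{equation}
This holds in particular near $t=0$. The series converges geometrically for every complex $r$ other than the points $1/(\Lambda a^m)$. Hence the matrix
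\begin{equation}\label{B}
B(r)=\big(B_{jk}(r)\big)_{j,k=0}^{M-2},\qquad B_{jk}(r)=[t^j]\,V[R_k](r,t),
\end{equation}
is meromorphic in the whole plane.

Fix $\varrho\in(a,1)$. Let $\cH$ be the Hilbert space of power series $h$ with $\|h\|^2=\sum_k|[t^k]h|^2\varrho^{2k}<\infty$. Define operators on $\cH$ by
\[
\cW h=K\,g\cdot(h\circ g),\qquad \cR h=\sum_{k=0}^{M-2}([t^k]h)\,R_k,\qquad \cQ=\cW+\cR .
\]
By Lemma~\ref{lem:basic}, $\cQ t^k=\sum_iQ(k,i)t^i$. We use standard properties of trace class operators and their determinants, for which see \cite[Ch.~3]{Simon}. The trace computation below is the classical one for weighted composition operators, cf.\ Ruelle \cite{Ru}.

\begin{lemma}\label{lem:W}
The operators $\cW$ and $\cQ$ are of trace class, and $\det(I-r\cW)=(r\Lambda;a)_\infty$. For $|r|<1/\Lambda$ and every polynomial $h$,
\[
(I-r\cW)^{-1}h=V[h](r,\cdot).
\]
\end{lemma}

\begin{proof}
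On $|t|\le\varrho$ we have $|g(t)|\le g(\varrho)<\varrho$. So the orthonormal basis $(t/\varrho)^k$ satisfies $\|\cW(t/\varrho)^k\|\le C(g(\varrho)/\varrho)^k$, which is summable. Thus $\cW$ is of trace class, and so is $\cQ$, as $\cR$ has finite rank.

Let $g_n$ be the $n$-th iterate of $g$. Then $\cW^nh=W_n\cdot(h\circ g_n)$ with $W_n=\prod_{i<n}(Kg)\circ g_i$. We have $W_n(a)=\Lambda^n$ and $g_n'(a)=a^n$, and $a$ is the only fixed point of $g_n$ in $|t|\le\varrho$. Therefore
\[
\operatorname{tr}\cW^n=\sum_{k\ge0}[t^k]\big(W_ng_n^k\big)
=\frac1{2\pi\mathrm i}\oint_{|t|=\varrho}\frac{W_n(t)}{t-g_n(t)}\,{\rm d}t=\frac{\Lambda^n}{1-a^n}.
\]
For small $r$ it follows that
\[
\det(I-r\cW)=\exp\Big(-\sum_{n\ge1}\frac{(r\Lambda)^n}{n(1-a^n)}\Big)=(r\Lambda;a)_\infty ,
\]
and the outer expressions are entire. In particular $\cW$ has spectral radius $\Lambda$, so its Neumann series converges for $|r|<1/\Lambda$. By \eqref{weight}, $r^n\cW^nh$ is the $n$-th term of \eqref{V}.
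\end{proof}

We can now give the law of the dual chain at a geometric time. For an initial state $w\ge0$, let $U(r,t)=\sum_{n\ge0}r^n\sum_iQ^n(w,i)t^i$.

\begin{theorem}\label{thm:trans}
For $|r|<\min\{1,1/\Lambda\}$ and $|t|<\varrho$,
\begin{equation}\label{U}
U(r,t)=V[t^w](r,t)+r\sum_{k=0}^{M-2}u_k(r)\,V[R_k](r,t),
\end{equation}
where $u_0(r),\dots,u_{M-2}(r)$ solve the linear system
\begin{equation}\label{system}
u_j(r)-r\sum_{k=0}^{M-2}B_{jk}(r)\,u_k(r)=[t^j]\,V[t^w](r,t),\qquad j=0,\dots,M-2.
\end{equation}
\end{theorem}

\begin{proof}
Since $\|\cQ^nt^w\|\le1$, the series $U(r,\cdot)$ converges in $\cH$. Put $u_k(r)=[t^k]U(r,t)$. By Lemma~\ref{lem:basic},
\[
U(r,t)=rK(t)g(t)\,U(r,g(t))+t^w+r\sum_{k=0}^{M-2}u_k(r)R_k(t).
\]
In the coordinate $y$ this is \eqref{dil}. Iterating it, that is, applying $(I-r\cW)^{-1}$, gives \eqref{U}. Comparing the coefficients of $t^j$ gives \eqref{system}.
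\end{proof}

\section{The phase boundary}\label{sec:phase}

The determinant of the system \eqref{system} locates the phase transition. For $M=1$ the determinant is empty and is read as $1$.

\begin{theorem}\label{thm:main}
Let $\cC$ be any environment with $q<b/(b+1)$, and let $\Lambda$ and $B(r)$ be given by \eqref{Lambda} and \eqref{B}. Then
\begin{equation}\label{D}
D(r)=(r\Lambda;a)_\infty\,\det\big(I-rB(r)\big)
\end{equation}
is an entire function. Its smallest positive zero is $1/\lambda$, and it has no zero of smaller modulus. Consequently,
\[
\text{the walk is recurrent if and only if }\ D(r)>0\ \text{ for all }\ 0<r<b.
\]
\end{theorem}

\begin{proof}
For $|r|<1/\Lambda$ we factorize
\[
I-r\cQ=(I-r\cW)\big(I-r(I-r\cW)^{-1}\cR\big).
\]
By Lemma~\ref{lem:W}, the first factor has determinant $(r\Lambda;a)_\infty$, and
\[
(I-r\cW)^{-1}\cR h=\sum_{k=0}^{M-2}([t^k]h)\,V[R_k].
\]
The second factor therefore has determinant $\det(I-rB(r))$. So $D(r)=\det(I-r\cQ)$ for small $r$. By analytic continuation this holds everywhere, and $D$ is entire.

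Next we return from $Q$ to $P$. Multiplication by $1/(1-t)$ is a bounded invertible operator $E$ on $\cH$, because $\varrho<1$. Hence $\cP=E\cQ E^{-1}$ is of trace class, and $\det(I-r\cP)=D(r)$. Subtracting \eqref{dual} for $j+1$ from \eqref{dual} for $j$, with $n=1$, we find
\[
\cP t^j=\frac{\cQ(t^j-t^{j+1})}{1-t}=\sum_{k\ge0}P(k+1,j+1)\,t^k .
\]
Thus the matrix of $\cP$ is the restriction of $P$ to the positive integers.

Let $P_N$ be the restriction of $P$ to $\{1,\dots,N\}$, and put $D_N(r)=\det(I-rP_N)$. The compressions of $\cP$ to the polynomials of degree less than $N$ converge to $\cP$ in trace norm. So $D_N\to D$ locally uniformly.

Since $P_N$ is a finite non-negative matrix, its spectral radius is $\lambda_N=\sup_{k,n}P_N^n(k,k)^{1/n}$, and $\lambda_N$ is an eigenvalue. As $P_N^n(k,k)\uparrow P^n(k,k)$, we have $\lambda_N\uparrow\lambda>0$. Letting $N\to\infty$ in $D_N(1/\lambda_N)=0$ gives $D(1/\lambda)=0$. No $D_N$ vanishes in $|r|<1/\lambda$, and $D(0)=1$. By Hurwitz's theorem, $D$ does not vanish there either. The last assertion now follows from Theorem~\ref{thm:BS}.
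\end{proof}

\begin{remark}
The first factor in \eqref{D} is symmetric in the cookies, so the order enters only through the determinant. Suppose that $p_i=0$ for $i\le d:=\lfloor M/2\rfloor$. Then $K$ and all $R_k$ are divisible by $t^d$, and hence so is $V[R_k]$. Moreover $R_k=0$ unless $d+k+1\le M-1$, which forces $k<d$. So $B_{jk}=0$ unless $k<d\le j$, the determinant equals $1$, and $\lambda=\Lambda$. This recovers the formula of \cite{BS} for that case.
\end{remark}

\begin{corollary}\label{cor:null}
Suppose that all $p_j>0$ and that the walk is recurrent. The mean number of vertices at depth $n$ visited before the first loop is asymptotic to $c\,(b\lambda)^n$, for some $c\in(0,\infty)$. In particular, on the phase boundary $b\lambda=1$ the first return time to the root has infinite mean.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:types} and~\ref{lem:dual}, this mean number is $b^nQ^n(0,0)$. The truncation argument above applies to $\cQ$ as well, and gives $\lambda=\sup_{k,n}Q^n(k,k)^{1/n}$. All entries of $Q$ are positive, so $u(r)=\sum_nQ^n(0,0)r^n$ has radius of convergence $1/\lambda$. Since $\cQ$ is compact, $u$ is meromorphic in the plane. By Pringsheim's theorem it has a pole at $1/\lambda$.

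The generating function $\sum_nf_nr^n=1-1/u(r)$ of the first return time of the dual chain to $0$ is therefore analytic at $1/\lambda$, with value $1$. So $(f_n\lambda^{-n})_{n\ge1}$ is a probability distribution with finite mean, and $f_1>0$. The renewal theorem gives $\lambda^{-n}Q^n(0,0)\to c\in(0,\infty)$.

If $b\lambda=1$, the time of the first loop thus has infinite mean. Given that the first step goes to a child, the further time needed to return to $o$ has the law of that time.
\end{proof}

For two cookies we can also say where the first zero lies. Put
\[
\gamma=p_1\Big(\frac{p_2}{q}-1\Big),\qquad
\Sigma(z)=\sum_{n\ge0}\frac{(\beta_1;a)_n(\beta_2;a)_n}{(a^2;a)_n^2}\,z^n .
\]
In the notation of \cite{GR}, $\Sigma(z)={}_3\phi_2(\beta_1,\beta_2,a;a^2,a^2;a,z)$. We use the same symbol for its meromorphic continuation.

\begin{theorem}\label{thm:two}
Let $M=2$ and $q<b/(b+1)$. Then
\begin{equation}\label{D2}
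D(r)=(r\Lambda;a)_\infty\Big(1+\frac{\gamma r}{b}\,\Sigma(r\Lambda)\Big).
\end{equation}
If $\gamma=0$, then $\lambda=\Lambda$. If $p_2=0$, then $\lambda=\max\{\Lambda,p_1/b\}$. If $p_1,p_2>0$, the following holds.
\begin{enumerate}
\item If $p_2<q$, then $\lambda>\Lambda$. The walk is recurrent if and only if
\[
b\Lambda<1\quad\text{and}\quad 1+\gamma\,\Sigma(b\Lambda)\ge0 .
\]
\item If $p_2>q$, then $a\Lambda<\lambda<\Lambda$. The walk is recurrent if and only if either $b\Lambda\le1$, or
\[
1<b\Lambda<1/a\quad\text{and}\quad 1+\gamma\,\Sigma(b\Lambda)\le0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Rk}, $R_0(t)=-\gamma(1-t)/b$. Insert this into \eqref{V} at $y=1$, using
\[
1-\tau(a^n)=\frac{1-a}{1-a^{n+1}},\qquad (a;a)_n\,\frac{1-a^{n+1}}{1-a}=(a^2;a)_n .
\]
We obtain $B_{00}(r)=-\gamma\Sigma(r\Lambda)/b$, which proves \eqref{D2}. The case $\gamma=0$ is immediate. If $p_2=0$, then $\beta_2=1$, so $\Sigma\equiv1$, and $\gamma=-p_1$.

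Now let $p_1,p_2>0$, so that $\beta_i<1$. Since $a/q=a+1/b$,
\[
\frac{a^2}{\beta_i}=a^2+(1-a)\frac{ap_i}{q}<a+\frac{1-a}{b}<1 .
\]
By the $q$-binomial theorem \cite[\S1.3]{GR}, for $|s|<1/\beta_i$,
\[
\frac{(a^2s;a)_\infty}{(\beta_is;a)_\infty}=\sum_{m\ge0}\frac{(a^2/\beta_i;a)_m}{(a;a)_m}\,(\beta_is)^m ,
\]
and all coefficients are positive. Define $C_m>0$ by
\[
\sum_{m\ge0}C_ms^m=\prod_{i=1}^2\frac{(\beta_i;a)_\infty\,(a^2s;a)_\infty}{(a^2;a)_\infty\,(\beta_is;a)_\infty}.
\]
At $s=a^n$ this equals $[z^n]\Sigma$. Hence
\begin{equation}\label{pf}
\Sigma(z)=\sum_{m\ge0}\frac{C_m}{1-a^mz},\qquad \sum_{m\ge0}C_m=1 .
\end{equation}
So $z\Sigma(z)$ increases strictly from $0$ to $+\infty$ on $(0,1)$, and from $-\infty$ to $+\infty$ on $(1,1/a)$. Its poles cancel the zeros of $(z;a)_\infty$.

The zeros of $D$ are thus given by $r=z/\Lambda$ with $z\Sigma(z)=-b\Lambda/\gamma$. The smallest positive solution $z_0=\Lambda/\lambda$ lies in $(0,1)$ if $\gamma<0$, and in $(1,1/a)$ if $\gamma>0$. The walk is recurrent if and only if $b\Lambda\le z_0$. By monotonicity of $z\Sigma(z)$, this is the stated condition in each case.
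\end{proof}

\begin{example}
Take the binary tree with $q=\frac25$, so that $a=\frac13$, and let $p_1=p_2=p$. Evaluating the second criterion numerically, we find that the transition occurs at $p\approx0.585$. The order-independent condition $b\Lambda=1$ would put it at $p\approx0.535$. With a single cookie it occurs at $p=0.7$.
\end{example}

\section{The speed is not monotone}\label{sec:speed}

We now drop the assumption $a<1$, and consider the environments $(p,\eps;q)$, in which a strong cookie is followed by a weak one. Environments of this kind were proposed as candidates in \cite{BS}. The first cookies carry the walk far into fresh territory, and the second cookies then carry it all the way back. The stronger the first cookie, the more time is lost.

\begin{theorem}\label{thm:speed}
Let $b\ge2$, and let $q$ satisfy $(b-1)a^2+a>1$. There is a $p_*\in[0,1)$ such that, for every $p\in(p_*,1)$, the walk in $(p,\eps;q)$ is transient for all $\eps\in[0,\frac12]$, and
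\begin{align}
\inf_{0<\eps\le1/2}v(p,\eps;q)&>0,\label{lower}\\
\limsup_{\eps\downarrow0}\,v(p,\eps;q)&\le\frac{2(1-p)}{q}.\label{upper}
\end{align}
Hence for each $p\in(p_*,1)$ there is a $p'\in(p,1)$ with $v(p',\eps;q)<v(p,\eps;q)$ for all sufficiently small $\eps>0$.
\end{theorem}

On the binary tree the condition reads $q>1-1/\sqrt5\approx0.553$.

\begin{proof}
If $a\ge1$, every environment is transient and we take $p_*=0$. If $a<1$, Theorem~\ref{thm:two} shows that $(p,0;q)$ is transient exactly when $b\Lambda>1$. Here
\[
b\Lambda=ba^2\Big(a+(1-a)\frac pq\Big)\longrightarrow(b-1)a^2+a\qquad\text{as }p\uparrow1 .
\]
So in both cases there is a $p_*<1$ such that $(p,0;q)$ is transient for $p>p_*$.

Fix such a $p$, and write $e_k^0$ for $e_k$ in the environment $(p,0;q)$. Then $e_k^0\to0$. By Lemma~\ref{lem:types}, $e_k\le e_k^0$ in $(p,\eps;q)$, so this walk is not recurrent. By Theorem~\ref{thm:BS} it is transient.

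Call a step \emph{forward} if it goes to a child, and \emph{backward} otherwise. Let $T_x$ be the time of the first visit to $x$. A \emph{run} is a maximal interval of times at each of which the walk visits a vertex for the first time. All children of a new vertex are new. So a run follows a descending path, and it ends precisely when a first departure from a vertex is backward.

\medskip\noindent\emph{Step 1: $\sum_ke_k^0<\infty$.}
Fix $0<\theta<\min\{a,1\}$. Each child of a vertex of type $k$ has a type that dominates a sum of $k-2$ independent geometric variables of mean $a$. Given the types of the children, their subtrees are independent. As $b\ge2$, Lemma~\ref{lem:types} and a Chernoff bound give
\[
e_k^0\le C{\rm e}^{-ck}+\big(e^0_{\lceil\theta k\rceil}\big)^2
\]
for some $c,C>0$. Put $m_k=\max_{j\le k}j^2e_j^0$. For all large $k$,
\[
k^2e_k^0\le1+\theta^{-2}e^0_{\lceil\theta k\rceil}\,m_k\le1+\tfrac12m_k .
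\]
So $m_k$ is bounded, and $e^0_k=O(k^{-2})$.

\medskip\noindent\emph{Step 2: there are linearly many runs.}
Let $\zeta_k$ be the position of the $k$-th zero in the stack of the root, with $\zeta_0=0$. The number of visits to $o$ is at most $\sum_{k\ge0}(\zeta_{k+1}-\zeta_k)\mathbf 1_{\{J\ge k\}}$. The event $\{J\ge k\}$ is determined by the first $\zeta_k$ instructions at $o$ and the other stacks. Given these, $\zeta_{k+1}-\zeta_k$ has mean at most $2+1/(1-q)$. So the mean number of visits to $o$ is at most
\[
C_0=\Big(2+\frac1{1-q}\Big)\sum_{k\ge0}e_k^0 ,
\]
which does not depend on $\eps$.

The walk observed in $\TT_x$ is an initial segment of the walk defined by the stacks of $\TT_x$, with the parent of $x$ replaced by a loop. These stacks are independent of $\{T_x<n\}$. Counting the visits before time $n$, we get
\[
n\le C_0\sum_x\PP(T_x<n).
\]
Each first departure is backward with probability $1-p$. So the mean number of runs that begin before time $n$ is at least $(1-p)n/C_0$.

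\medskip\noindent\emph{Step 3: proof of \eqref{lower}.}
Suppose that a run begins at $x\ne o$. Then the parent of $x$ has been left at least twice, and has no cookies. Choose $k$ with $e_k^0<1$, and consider the following continuation after time $T_x$:
\begin{itemize}
\item the walk goes to the parent, to $x$, to the parent, and to $x$ again;
\item the next $k$ instructions at $x$ all point to its first child $x'$;
\item the walk defined by the stacks of $\TT_{x'}$ makes fewer than $k$ loops.
\end{itemize}
Given the past up to $T_x$, and for $\eps\le\frac12$, this has probability at least
\[
c_0=\tfrac12(1-p)(q/b)^{k+2}(1-e_k^0)>0 .
\]
On this event $X_m\in\TT_x$ for all $m\ge T_x+4$. There are exactly $|X_{n+4}|$ vertices $x\neq o$ with $X_{n+4}\in\TT_x$. By Step 2,
\[
\EE|X_{n+4}|\ge c_0\Big(\frac{(1-p)n}{C_0}-1\Big).
\]
Bounded convergence gives $v(p,\eps;q)\ge c_0(1-p)/C_0$, which proves \eqref{lower}.

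\medskip\noindent\emph{Step 4: proof of \eqref{upper}.}
The instructions used at first departures, listed in order of use, are i.i.d. So are those used at second departures. Hence, almost surely, by time $n$ there have been
\begin{equation}\label{counts}
\begin{gathered}
\text{at most } (1-p)n+o(n)\text{ runs, and}\\
\text{at most } \eps n+o(n)\text{ forward second departures.}
\end{gathered}
\end{equation}
The last departure from each strict ancestor of $X_n$ was forward. Write $|X_n|=A_1+A_2+A_3$, where the three terms count the strict ancestors that have been left once, twice, and at least three times. By \eqref{counts}, $A_2\le\eps n+o(n)$.

To bound $A_3$, let $G_n$ count the third departures before time $n$ from vertices whose second departure was backward. At such a moment at most one child has been visited. So the step begins a new run with conditional probability at least $q(b-1)/b\ge q/2$. The strong law for martingales with bounded increments, together with \eqref{counts}, gives $\frac q2G_n\le(1-p)n+o(n)$. Therefore
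\[
A_3\le G_n+\eps n+o(n)\le\Big(\frac{2(1-p)}q+\eps\Big)n+o(n).
\]

To bound $A_1$, consider a completed run through $x_1,\dots,x_l$. The walk steps back from $x_l$. It then makes its second departures from $x_{l-1},\dots,x_1$ in turn, for as long as these are backward. If all of them are, no vertex of the run is ever counted in $A_1$ again. Otherwise the retreat is stopped by a forward second departure from a vertex of this run. At time $n$ at most one run, or retreat, is unfinished. By \eqref{counts}, at most $\eps n+o(n)$ runs contribute to $A_1$.

Fix an integer $L\ge1$. A run containing $f$ forward steps contributes at most $L+(f-L)^+$. The sum of $(f-L)^+$ over all runs up to time $n$ is at most the number of blocks of $L$ consecutive forward instructions among the first $n$ instructions used at first departures. That number is $p^Ln+o(n)$. Hence $A_1\le(L\eps+p^L)n+o(n)$.

Adding the three bounds,
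\[
v(p,\eps;q)\le\frac{2(1-p)}q+p^L+(L+2)\eps .
\]
Letting $\eps\downarrow0$ and then $L\to\infty$ proves \eqref{upper}.

\medskip
Finally, choose $p'\in(p,1)$ such that $2(1-p')/q$ is smaller than the infimum in \eqref{lower}, and apply \eqref{upper} to $p'$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:disc}

We have located the recurrence--transience transition of the cookie walk on a regular tree for every finite stack of cookies, and shown that its speed is not monotone. The phase boundary is explicit in the same sense as the transforms in \cite{BLMP}: it is given by geometrically convergent series and a determinant of fixed size. We do not claim an elementary closed form, and \eqref{D2} suggests that there is none in general.

Several questions are not addressed here.
\begin{enumerate}
\item For $M=2$, the positivity of the coefficients in \eqref{pf} tells us where the first zero of $D$ lies. It would be useful to have a similar statement for $M\ge3$, so that recurrence could be decided from finitely many signs at $r=b$.
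\item We have no formula for the speed. It involves the survival probabilities of the type process, which satisfy non-linear equations, whereas our method is linear.
\item Corollary~\ref{cor:null} suggests that on the phase boundary $|X_n|/\sqrt n$ converges to a reflected Brownian motion. Its variance should be expressible through the eigenvectors of $P$ belonging to $\lambda$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BS08} A.-L. Basdevant and A. Singh. On the speed of a cookie random walk. \emph{Probab. Theory Related Fields} 141 (2008), 625--645.

\bibitem{BS} A.-L. Basdevant and A. Singh. Recurrence and transience of a multi-excited random walk on a regular tree. \emph{Electron. J. Probab.} 14 (2009), 1628--1669.

\bibitem{BW} I. Benjamini and D.\,B. Wilson. Excited random walk. \emph{Electron. Commun. Probab.} 8 (2003), 86--92.

\bibitem{BLMP} O. Boxma, A. L\"opker, M. Mandjes and Z. Palmowski. A multiplicative version of the Lindley recursion. \emph{Queueing Syst.} 98 (2021), 225--245.

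\bibitem{BMR} O. Boxma, M. Mandjes and J. Reed. On a class of reflected AR(1) processes. \emph{J. Appl. Probab.} 53 (2016), 818--832.

\bibitem{CHK} A. Collevecchio, C.\,B. Huynh and D. Kious. The branching-ruin number as critical parameter of random processes on trees. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{GR} G. Gasper and M. Rahman. \emph{Basic Hypergeometric Series}, 2nd ed. Cambridge University Press, 2004.

\bibitem{KZ} E. Kosygina and M.\,P.\,W. Zerner. Excited random walks: results, methods, open problems. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{MN} J. Mills and T.-M. Nguyen. Multi-excited random walks on general trees. arXiv:2610.40084, 2026.

\bibitem{Ru} D. Ruelle. Zeta-functions for expanding maps and Anosov flows. \emph{Invent. Math.} 34 (1976), 231--242.

\bibitem{Sieg} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4 (1976), 914--924.

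\bibitem{Simon} B. Simon. \emph{Trace Ideals and Their Applications}, 2nd ed. American Mathematical Society, 2005.

\bibitem{V} S. Volkov. Excited random walk on trees. \emph{Electron. J. Probab.} 8 (2003), paper 23.

\bibitem{Z} M.\,P.\,W. Zerner. Multi-excited random walks on integers. \emph{Probab. Theory Related Fields} 133 (2005), 98--122.

\end{thebibliography}
\end{document}
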